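\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\ka}{\kappa}
\newcommand{\pl}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Regular singular operators, two spectra]
{Regular singular Sturm--Liouville operators and the conjecture of Rundell and Sacks}
\author{Claude}
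\date{Autonomous unpublished manuscript}

\begin{abstract}
Rundell and Sacks conjectured that the Dirichlet spectra of $-d^2/dx^2+\ell(\ell+1)/x^2+q$ on $[0,1]$ for two different angular momenta $\ell$ determine the potential $q\in L^2$. Equivalently, $q$ should be determined by two zeta-determinants, viewed as entire functions of the spectral parameter. We decide this for every pair of angular momenta. The conjecture is true near the zero potential. It is false in general: arbitrarily many potentials can share both spectra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and formulation of the results}

This paper concerns the inverse spectral theory of the Bessel operators
\[
H_\ell(q)=-\frac{d^2}{dx^2}+\frac{\ell(\ell+1)}{x^2}+q(x),\qquad x\in(0,1),\quad \ell=0,1,2,\dots,
\]
with real $q\in L^2[0,1]$ and Dirichlet (Friedrichs) conditions at both ends. They are the radial parts of $-\Delta+q(|x|)$ on the unit ball of $\R^3$.

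Motivated by the spectral geometry of cones, Lesch \cite{Les} and Lesch and Vertman \cite{LV} computed the zeta-determinant of such an operator from its potential. We study the converse problem. A single spectrum leaves an infinite dimensional manifold of potentials undetermined. Uniqueness is restored by adding norming constants or the spectrum for a second boundary condition, see \cite{PT}, \cite{GR}, \cite{Car}, \cite{KST}. Neither is part of the spectrum of the ball, which instead supplies the spectra for other values of $\ell$.

Carlson and Shubin \cite{CS} showed that the potentials with prescribed spectra for $\ell_1$ and $\ell_2$ form a locally finite dimensional set if $\ell_2-\ell_1$ is odd. Rundell and Sacks \cite{RS} analyzed the linearization at $q=0$ for small angular momenta, gave numerical evidence, and conjectured that any two angular momenta determine $q$. Gobin, Gr\'ebert, Helffer and Nicoleau \cite{GGHN} proved uniqueness from suitable infinite sets of angular momenta, and uniqueness near $q=0$ for the pairs $(0,1)$, $(1,2)$ and $(0,3)$. To our knowledge the global question has not been decided for any pair. We answer both the local and the global question for all pairs.

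The rest of this section fixes notation and states the results. Section \ref{s:lin} treats the linearization at $q=0$, and Section \ref{s:large} the large eigenvalues. In Section \ref{s:wells} we introduce potentials with deep wells and describe their solutions. Section \ref{s:est} contains the main estimate, from which both theorems are derived in Section \ref{s:var}.

\subsection{Notation}
We fix integers $0\le\ell_1<\ell_2$ and speak of the \emph{odd} or the \emph{even case} according to the parity of $\ell_2-\ell_1$. We put $L=\ell(\ell+1)$. From Section \ref{s:large} on, a subscript $j\in\{1,2\}$ refers to $\ell_j$, and it is dropped when it plays no role. Unmarked norms are those of $L^2$ or $\ell^2$. The real functions of mean zero in $L^2[0,1]$ form the space $L^2_0$.

Our construction depends on a large parameter $\ka$. The symbols $O$ and $\lesssim$ and the word \emph{bounded} are understood uniformly in $\ka$ and in the spectral parameter. A quantity is \emph{polynomially bounded} if it is $O(\ka^C)$ for some $C$, and \emph{negligible} if it is $O(e^{-c\ka})$ for some $c>0$.

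\subsection{The zeta-determinant}
Let $\vp_z$ be the solution of $(H_\ell(q)+z)\vp_z=0$ with $\vp_z\sim x^{\ell+1}$ at $0$. The Wronskian formula of \cite{LV} gives
\[
\det\nolimits_\zeta\bigl(H_\ell(q)+z\bigr)=\frac{\sqrt{\pi}}{2^{\ell}\,\Gamma(\ell+3/2)}\,\vp_z(1).
\]
This entire function and the spectrum determine each other. We call $q$ and $\tilde q$ \emph{doubly isospectral} if their spectra, or equivalently these functions, agree for both $\ell_1$ and $\ell_2$.

\subsection{Factorization}
As in \cite{LV} we use the classical commutation method, cf.\ \cite{Dei}. Let $W=\beta'+\beta^2+\mu$ on an interval, with $\mu$ constant, and put $W^\flat=W-2\beta'$. For $\lambda\ne\mu$ the formulas
\begin{equation}\label{darboux}
\vp^\flat=\frac{\vp'-\beta\vp}{\sqrt{\lambda-\mu}},\qquad
\vp=-\frac{(\vp^\flat)'+\beta\vp^\flat}{\sqrt{\lambda-\mu}}
\end{equation}
identify the solutions of $-\vp''+W\vp=\lambda\vp$ with those for $W^\flat$, and they preserve Wronskians. They imply
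\begin{equation}\label{miura}
(\pl-2\beta)\vp^2=-(\pl+2\beta)(\vp^\flat)^2,\qquad
\vp^2-(\vp^\flat)^2=\frac{\pl(\pl+2\beta)(\vp^\flat)^2}{2(\lambda-\mu)}.
\end{equation}
For example, the functions $u_\ell(z)=\sqrt{\pi z/2}\,J_{\ell+1/2}(z)$ satisfy $u_0=\sin z$, $(\pl+\ell/z)u_\ell=u_{\ell-1}$ and $(-\pl+\ell/z)u_{\ell-1}=u_\ell$. With $\vt=x\pl_x$ we get $(2\ell+\vt)u_\ell^2=(2\ell-\vt)u_{\ell-1}^2$, hence
\begin{equation}\label{T}
2u_\ell(kx)^2-1=-T\cos 2kx,\qquad T=\prod_{m=1}^{\ell}\frac{2m-\vt}{2m+\vt}.
\end{equation}
Here $(2m+\vt)^{-1}f=x^{-2m}\int_0^xt^{2m-1}f(t)\,dt$, which is bounded on $L^2$. Up to sign, $T$ is the adjoint of the transformation operator of \cite{GR}, \cite{RS}.

\subsection{The main results}

\begin{theorem}\label{t:local}
For every pair $\ell_1<\ell_2$ there is an $\eps>0$ such that doubly isospectral potentials with $\|q\|,\|\tilde q\|<\eps$ coincide.
\end{theorem}

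\begin{theorem}\label{t:main}
For every pair $\ell_1<\ell_2$ and every $N\ge1$ there is a real $q\in C^\infty[0,1]$ which is doubly isospectral to at least $N$ other real potentials in $L^2[0,1]$.
\end{theorem}

Theorem \ref{t:local} rests on an energy which is monotone in $\ell$. The idea behind Theorem \ref{t:main} is the following. A deep narrow well at a point $x$ produces one low eigenvalue of each operator, and these differ by about $(L_2-L_1)/x^2$. With two wells, the two spectra do not record which eigenvalues come from the same well. By changing depths and positions slightly one can exchange the two $\ell_1$-eigenvalues and keep the $\ell_2$-eigenvalues.

The difficulty is to keep all the other eigenvalues exactly. The correction costs a derivative in the even case, and there may be finitely many obstructions. We use reflectionless wells, identify the obstructions as $\ka\to\infty$, and cancel them by exchanging several pairs at once. All bounds are polynomial in $\ka$, whereas the tunnelling between the wells is negligible.

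\section{The linearized problem at the zero potential}\label{s:lin}

\begin{prop}\label{p:inj}
Let $\zeta\in L^2[0,1]$ be real. If $\int_0^1\zeta(x)\,u_\ell(kx)^2dx=0$ for $\ell\in\{\ell_1,\ell_2\}$ and all positive zeros $k$ of $u_\ell$, then $\zeta=0$.
\end{prop}

\begin{proof}
1. Put $\Theta=x\pl_x+y\pl_y$. For $0\le\ell\le\ell_2$ let
\[
K_\ell(x,y)=\prod_{m=1}^{\ell}(2m+\Theta)\prod_{m=\ell+1}^{\ell_2}(2m-\Theta)\ \sum_k c_k\,u_\ell(kx)\,u_\ell(ky),
\]
where the sum runs over finitely many $k>0$ and the real $c_k$ do not depend on $\ell$. The function $K=K_\ell$ is smooth, is $O((xy)^{\ell+1})$, and solves
\[
K_{xx}=K_{yy}-\mathcal VK,\qquad \mathcal V=L(y^{-2}-x^{-2}).
\]
By the identity preceding \eqref{T}, $S(x)=K_\ell(x,x)$ is independent of $\ell$. The derivatives $S'$ obtained in this way are dense in $L^2[0,1]$. Indeed, expanding in powers of $k$ shows that a function orthogonal to all of them is orthogonal to $x^{2n-1}$ for all $n>\ell_2$.

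2. Define
\[
E_\ell(x)=\int_0^x(K_x^2+K_y^2+\mathcal VK^2)\,dy,\qquad
\tilde E_\ell(x)=xE_\ell(x)+2\int_0^xyK_xK_y\,dy .
\]
The differential equation and $\Theta\mathcal V=-2\mathcal V$ give
\begin{equation}\label{energy}
E_\ell'=(S')^2+2Lx^{-3}\int_0^xK^2dy,\qquad \tilde E_\ell'=2x\,(S')^2 .
\end{equation}
Since $\tilde E_\ell\ge\int_0^x(x-y)K_y^2\,dy$ and $K(x,0)=0$, the Cauchy--Schwarz inequality yields $\int_0^xK^2dy\le x\tilde E_\ell$. Hence $E_\ell(1)\le(1+4L)\|S'\|^2$.

Therefore the Cauchy data $K_\ell(1,\cdot)\in H^1$ and $\pl_xK_\ell(1,\cdot)\in L^2$ extend continuously to all $S'=\zeta\in L^2$. By Hardy's inequality so do $E_\ell(1)$ and $\tilde E_\ell(1)$.

The function $f(x)=\int_0^xK(x,y)u_\ell(ky)\,dy$ solves $f''+(k^2-L/x^2)f=2S'u_\ell(kx)$. If $u_\ell(k)=0$, Green's formula gives
\[
2\int_0^1S'u_\ell(kx)^2dx=-ku_\ell'(k)\int_0^1K(1,y)u_\ell(ky)\,dy .
\]
This also extends by continuity. For the given $\zeta$, completeness of the eigenfunctions shows $K_\ell(1,\cdot)=0$ for $\ell=\ell_1,\ell_2$. For these $\ell$ we get $E_\ell(1)=\tilde E_\ell(1)$, so by \eqref{energy}
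\begin{equation}\label{equal}
E_{\ell_1}(1)=E_{\ell_2}(1)=2\int_0^1x\,\zeta^2dx .
\end{equation}

3. We now compare $K=K_\ell$ and $K^-=K_{\ell-1}$, first for finite sums. Write $K=(2\ell+\Theta)G$ and $K^-=(2\ell-\Theta)G^-$ by splitting off one factor in the definition. With $A_x=\pl_x+\ell/x$ and $A_x^*=-\pl_x+\ell/x$, the recursions for $u_\ell$ give
\[
a:=A_xG=A_y^*G^-,\qquad b:=A_yG=A_x^*G^- .
\]
Consequently
\[
K=xa+yb,\quad K^-=xb+ya,\quad A_ya=A_xb,\quad A_x^*a=A_y^*b .
\]
At $x=1$, with $r=y+1/y$, it follows that
\begin{equation}\label{cauchy}
K_x=K^-_y+\ell(2a-rb),\qquad K^-_x=K_y+\ell(ra-2b).
\end{equation}
Insert this into $E_\ell(1)-E_{\ell-1}(1)$. The coefficient of $\ell^2$ in the integrand is $\bigl(4-r^2+(1/y-y)^2\bigr)(a^2-b^2)=0$. The coefficient of $\ell$ is
\[
2(1-y^2)(ab)_y+(y-y^{-1})(a^2+b^2)_y+(4+y^{-2}-y^2)(a^2+b^2)-8yab .
\]
Since $a,b=O(y)$, integration by parts produces no boundary terms. We obtain
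\begin{equation}\label{mono}
\begin{split}
E_\ell(1)-E_{\ell-1}(1)&=\ell\int_0^1\bigl[(3-y^2)(a^2+b^2)-4yab\bigr]dy\\
&\ge3\ell\int_0^1(1-y)(a^2+b^2)\,dy .
\end{split}
\end{equation}

4. For $x=1$ and $y<1$ the functions $a,b$ are determined by $K,K^-$. Hence \eqref{cauchy} and the inequality in \eqref{mono} persist for $S'=\zeta\in L^2$. By \eqref{equal} we must have $a=b=0$ for $\ell=\ell_2$. Then the Cauchy data of $K_{\ell_2}$ vanish by \eqref{cauchy}. So $E_{\ell_2}(1)=0$, and \eqref{equal} gives $\zeta=0$.
\end{proof}

\section{The asymptotic behavior of the eigenvalues}\label{s:large}

We write $\lambda(\omega;q)$ for the $n$-th eigenvalue of $H_\ell(q)$, where $\omega=(n+\ell/2)\pi$. By the inequalities of Bessel and Hilbert, the sequences
\begin{equation}\label{seq}
\int_0^1f(x)e^{2\ii\omega x}dx,\qquad \int_0^1\frac{|f(x)|}{1+\omega x}\,dx
\end{equation}
have $\ell^2$-norm $O(\|f\|)$.

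\begin{lemma}\label{l:large}
Let $\rho\ge1$. For $\omega\ge C\rho$ the function $\lambda(\omega;\cdot)$ extends holomorphically to the complex ball $\|q\|<\rho$, and
\[
\lambda(\omega;q)=\omega^2-L+2\int_0^1q(x)\,u_\ell(\omega x)^2dx+\frac{r(\omega)}{\omega},\qquad \|r\|_{\ell^2}\lesssim\rho^3 .
\]
The eigenfunction can be normalized to be $u_\ell(\omega x)+O(\rho/\omega)$, with the leading coefficient of $u_\ell(\sqrt\lambda\,x)$ at $0$.
\end{lemma}

\begin{proof}
We use the variable phase method \cite{Cal}. Let $u=u_\ell$, and let $v(z)\sim\cos(z-\ell\pi/2)$ be the second Riccati--Bessel function. Both are evaluated at $kx$, where $|k-\omega|\le1$. The regular solution is $\alpha\,(u+\tau v)$, where
\[
\tau'=-k^{-1}q\,(u+\tau v)^2,\qquad \alpha'=k^{-1}q\,(u+\tau v)v\,\alpha,\qquad \tau(0)=0,\ \alpha(0)=1 .
\]
With $\theta=\min(1,\omega x)$ we have $|u|\lesssim\theta^{\ell+1}$ and $|v|\lesssim\theta^{-\ell}$. Iteration gives $|\tau|\lesssim\rho\,\omega^{-1}\theta^{2\ell+2}$ and $\alpha=1+O(\rho/\omega)$.

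The eigenvalue condition $u(k)/v(k)=-\tau(1)$ becomes
\[
k-\omega+\frac L{2k}=\frac1k\int_0^1qu^2-\frac{2I(k)}{k^2}+O\Bigl(\frac{\rho^3}{\omega^{3}}\Bigr),\qquad
I(k)=\int_0^1q\,uv\int_0^xq\,u^2 .
\]
By Rouch\'e's theorem it has exactly one root, and $k-\omega=O(\rho/\omega)$. For real $q$, deforming $q$ to $0$ shows that this root has the right index. Thus
\[
k^2=\omega^2-L+2\!\int\! q\,u(\omega x)^2+2(k-\omega)\!\int\! xq\,(u^2)'(\omega x)-\frac{4I(\omega)}{\omega}+O\Bigl(\frac{\rho^3}{\omega^{2}}\Bigr).
\]
Up to $O((1+z)^{-1})$, the functions $2u^2-1$, $2uv$ and $(u^2)'$ equal $\pm\cos2z$ or $\pm\sin2z$. So the second integral is a sum of sequences \eqref{seq}. The same holds for $I(\omega)$, apart from terms $\iint_{y<x}q(x)q(y)e^{\pm2\ii\omega(x\pm y)}$. These are Fourier coefficients of functions bounded by $\rho^2$.
\end{proof}

Fix $M\ge0$ and put $\Omega_j=\{(n+\ell_j/2)\pi: n>M\}$. In the odd case let $Y=\ell^2(\Omega_1)\oplus\ell^2(\Omega_2)$. In the even case $\Omega_2\subset\Omega_1$, and we let $Y$ be the Hilbert space of pairs $(e_1,e_2)$ with squared norm
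\[
\|e_1\|^2+\|e_2\|^2+\sum_{\omega\in\Omega_2}\bigl|(\omega+\pi)e(\omega+\pi)-\omega e(\omega)\bigr|^2,\qquad e=e_2-e_1 .
\]

\begin{cor}\label{c:tail}
Let $\|q\|,\|q+p\|<\rho$ and $\int p=0$. Put $e_j(\omega)=\lambda_j(\omega;q+p)-\lambda_j(\omega;q)$. The terms with $\omega\ge C\rho$ contribute $O(\rho^3)$ to the norm of $(e_1,e_2)$ in $Y$.
\end{cor}

\begin{proof}
Only the linear term in the even case needs comment. There $g=2u_{\ell_2}^2-2u_{\ell_1}^2$ has the form $\Re(ce^{2\ii z})/z$, up to an error which together with its derivative is $O(z^{-2})$. Hence
\[
\omega\bigl[g((\omega+\pi)x)-g(\omega x)\bigr]=\Re\Bigl(ce^{2\ii\omega x}\,\frac{e^{2\pi\ii x}-1}{x}\Bigr)+O\Bigl(\frac1{1+\omega x}\Bigr),
\]
and \eqref{seq} applies.
\end{proof}

\section{The fundamental system for a potential with deep wells}\label{s:wells}

\subsection*{Standing assumptions}
Let $q_0\in C^\infty[0,1]$ vanish on $[0,1/5]$, and assume $U_j:=L_j/x^2+q_0\ge0$. Let $1/3<x_1<\dots<x_M<1$. We allow $M=0$. If $M>0$ we require $U_1=0$ on $[1/4,1]$.

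Choose $\delta<1/20$ so that the intervals $|x-x_\nu|\le4\delta$ are disjoint and lie in $(1/3,1)$. Put $I_\nu=[x_\nu-3\delta,x_\nu+3\delta]$ and
\[
q_\ka=q_0-2\ka^2\sum_{\nu=1}^M\chi(x-x_\nu)\sech^2\ka(x-x_\nu),
\]
where $\chi\in C_0^\infty(-4\delta,4\delta)$ equals $1$ on $[-3\delta,3\delta]$. Near $x_\nu$ we use the variable $z=\ka(x-x_\nu)$. Primes always denote $x$-derivatives.

\subsection{A single well}
Extend $U_j$ from $I_\nu$ to a fixed function in $C_0^\infty(\R)$, taking zero for $j=1$. Put $W=U_j-2\ka^2\sech^2z$. Let $\mu_{j\nu}$ be the lowest eigenvalue of $-\pl^2+W$ on $\R$, with normalized eigenfunction $g_{j\nu}>0$. On $I_\nu$, the symbol $\flat$ refers to \eqref{darboux} with $\beta=\beta_j=g_{j\nu}'/g_{j\nu}$ and $\mu=\mu_{j\nu}$.

For $j=1$ we have $\mu_{1\nu}=-\ka^2$, $\beta_1=-\ka\tanh z$ and $W^\flat=0$.

\begin{lemma}\label{l:well}
We have $\mu_{2\nu}=-\ka^2+U_2(x_\nu)+O(\ka^{-2})$. The function $\eta=\beta_2-\beta_1$ satisfies
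\[
|\eta|+|\eta'|\lesssim\ka^{-1},\qquad |\eta|\lesssim\ka^{-2}(1+|z|),\qquad |\eta''|\lesssim\ka^{-1}+e^{-|z|}.
\]
As a function of $z$, $\ka^2\eta$ converges to a nowhere vanishing continuous function. Moreover $W^\flat-U_2=-2\eta'$ is $O(1/\ka)$ on $I_\nu$, both uniformly and in total variation.
\end{lemma}

\begin{proof}
With $e=\mu_{2\nu}+\ka^2$ the Riccati equation reads $\eta'+2\beta_1\eta=U_2-e-\eta^2$. Its bounded solutions are characterized by
\[
\eta=\frac{\cosh^2z}{\ka}\int_{-\infty}^z(U_2-e-\eta^2)\sech^2,\qquad e=\frac12\int_\R(U_2-\eta^2)\sech^2z\,dz .
\]
On functions orthogonal to $\sech^2$, the operator $f\mapsto\cosh^2z\int_{-\infty}^zf\sech^2$ preserves each of the bounds $1$, $1+|z|$ and $e^{-|z|}$ up to a constant. The contraction principle gives a solution $\eta=O(1/\ka)$. It defines a positive eigenfunction, which is therefore the ground state.

Taylor expansion of $U_2$ gives the claim on $e$, the second bound, and
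\[
\ka^2\eta\longrightarrow U_2'(x_\nu)\cosh^2z\int_{-\infty}^zt\sech^2t\,dt .
\]
The integral is negative, and $U_2'(x_\nu)=-2(L_2-L_1)x_\nu^{-3}\ne0$.

Finally we differentiate the Riccati equation and apply the same operator. The right hand side for $\eta'$ is $U_2'-2\beta_1'\eta-2\eta\eta'=O(1)$. The one for $\eta''$ is $O(1+\ka e^{-|z|})-2\eta\eta''$, and the last term is absorbed.
\end{proof}

\subsection{Bounded spectral parameter}
For small $p\in L^2[0,1]$ let $\mu_{j\nu}(p)$ be the lowest eigenvalue of $-\pl^2+W+p1_{I_\nu}$ on $\R$. Denote the $(M+n)$-th eigenvalue of $H_j(q_\ka)$ by $k_{jn}^2$.

\begin{lemma}\label{l:low}
\textup{1.} As $\ka\to\infty$, $k_{jn}^2$ converges to the $n$-th eigenvalue of $H_j(q_0)$. In particular $k_{jn}\ge1$ for large $\ka$.

\textup{2.} For real $p$ with $\|p\|\le\ka^{-C}$, $C$ large, the $M$ lowest eigenvalues of $H_j(q_\ka+p)$ are the numbers $\mu_{j\nu}(p)$, up to order and negligible errors.
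\end{lemma}

\begin{proof}
Since $W^\flat$ is bounded, the spectrum of $-\pl^2+W$ other than $\mu_{j\nu}$ is bounded below. By a quadratic partition of unity, the $(M+1)$-st eigenvalue of $H_j(q_\ka)$ is bounded below as well. This persists under the perturbation $p$.

By Agmon's estimate with weight $e^{|z|/2}$, the perturbed ground states are negligible in $H^1$ on $|x-x_\nu|\ge\delta$. Cutting them off gives $M$ approximate eigenfunctions with disjoint supports and negligible errors. This proves 2.

Let $\lambda$ range over a compact subset of $\mathbb C$. The map of Cauchy data $\vp\mapsto\vp^\flat$ tends to minus the identity at $x_\nu-2\delta$, and to the identity at $x_\nu+2\delta$. Also $W^\flat\to U_j$. Hence, up to sign, the regular solution converges to the one for $q_0$ away from the wells, and so does its $\flat$-transform on $I_\nu$. Hurwitz's theorem gives 1.
\end{proof}

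\subsection{Large spectral parameter}
For $k\ge1$ let $\vp(x,k)$ solve $H_j(q_\ka)\vp=k^2\vp$ with $\vp=u_\ell(kx)$ near $0$. We call the components of $[\delta,1]\setminus\bigcup_\nu(x_\nu-\delta,x_\nu+\delta)$ the \emph{outer intervals}. On an outer interval with $\nu$ wells to its left put $\psi=\vp$ and $\sigma=2\nu$. On $I_\nu$ put $\psi=\vp^\flat$ and $\sigma=2\nu-1$. Let
\[
P(x)=-\frac Lx+\int_0^xq_0,\qquad Q(y)=P(1)-P(1-y),
\]
\[
b=\frac{\ka-\ii k}{\ka+\ii k},\qquad \eps=\frac1{k^2}+\frac1{\ka k}.
\]

\begin{lemma}\label{l:wkb}
On each of these intervals
\begin{equation}\label{left}
2\psi^2-1=-(-1)^\ell\Re\Bigl[b^\sigma e^{2\ii kx}\Bigl(1+\frac{P(x)}{\ii k}+r\Bigr)\Bigr]+s+\tilde s,
\end{equation}
where
\[
|r|+|r'|+k^{-1}|r''|\lesssim\eps,\quad \|s\|_{C^2}\lesssim k^{-2},\quad k|\tilde s|+|\tilde s'|+k^{-1}|\tilde s''|\lesssim\eps .
\]
If $k^2$ is an eigenvalue, then with $y=1-x$ and remainders of the same kind
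\begin{equation}\label{right}
2\psi^2-1=-\Re\Bigl[b^{2M-\sigma}e^{2\ii ky}\Bigl(1+\frac{Q(y)}{\ii k}+r\Bigr)\Bigr]+s+\tilde s .
\end{equation}
Furthermore, $k_{n+1}-k_n$ is bounded away from zero and is at least $\pi-O(1/k_n+1/\ka)$.
\end{lemma}

\begin{proof}
For bounded $k$ the formulas only say that $\psi^2$ is bounded in $C^2$, which follows from the previous proof. So let $k$ be large.

On each interval the potential $\tilde W$ of $\psi$ differs from $U=P'$ by $O(1/\ka)$, uniformly and in total variation. We seek a solution $e=e^{\ii kx}A$, that is $A''+2\ii kA'=\tilde WA$. At the left end point $x_*$ we prescribe $A=1+P/(2\ii k)$ and $A'=U/(2\ii k)$. Then
\[
A'(x)=e^{-2\ii k(x-x_*)}A'(x_*)+\int_{x_*}^xe^{-2\ii k(x-t)}\,\tilde WA\,dt .
\]
Gronwall's lemma and one integration by parts give $A-1,A'=O(1/k)$. The part $(\tilde W-U)A$ of the integrand then contributes $O(1/\ka k)$. Integrating by parts further in the part $UA$, we find
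\[
A=1+\frac{P}{2\ii k}+O(\eps),\qquad A'=\frac{U}{2\ii k}+O(\eps),\qquad A''=O(k\eps).
\]
The Wronskian $k|A|^2+\Im(\bar AA')$ is constant. Hence
\[
|A|^2=1+c(k)+\frac{U}{2k^2}+O(\eps/k)
\]
with a constant $c(k)=O(k^{-2})$.

Let $f$ be the complex solution which near $0$ is the Riccati--Hankel function, so that $\vp=\Im f$ and $\Im(\bar ff')=k$. At $x=\delta$ we have $f=\ii^{-\ell}e\,(1+O(k^{-2}))$ and
\begin{equation}\label{logder}
f'/f=\ii k+O(1/k).
\end{equation}
On any of our intervals, a solution with this Wronskian which satisfies \eqref{logder} at one point equals $\alpha e+O(k^{-2})\bar e$, with $|\alpha|=1+O(k^{-2})$. It then satisfies \eqref{logder} everywhere.

At $x_\nu-2\delta$ we have $\beta=\ka+O(1/\ka)$ and $\beta^2+\mu=W-\beta'=O(1)$. If $f'/f=\ii k+d$ there, then \eqref{darboux} gives
\[
\frac{(f^\flat)'}{f^\flat}=\ii k+\frac{\beta^2+\mu-(\beta+\ii k)d}{\ii k-\beta+d}.
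\]
So \eqref{logder} passes to $f^\flat$. The argument of $f^\flat/f$ is $\pi-\arctan(k/\ka)+O(\eps)$. In the same way, at $x_\nu+2\delta$ the property \eqref{logder} passes back to $f$, and the argument of $f/f^\flat$ is $-\arctan(k/\ka)+O(\eps)$.

By induction $\psi=\Im(Ce)$ on each interval, where
\begin{equation}\label{C}
|C|=1+O(k^{-2}),\qquad C=\pm\ii^{-\ell}e^{-\ii\sigma\arctan(k/\ka)}+O(\eps),
\end{equation}
with a sign independent of $k$. Now $2\psi^2=|CA|^2-\Re(C^2e^2)$ gives \eqref{left}.

At an eigenvalue $Ce(1)$ is real, so
\[
(-1)^\ell b^{2M}e^{2\ii k}\bigl(1+P(1)/\ii k\bigr)=1+O(\eps).
\]
Dividing the bracket in \eqref{left} by this and conjugating gives \eqref{right}.

The sign of $Ce(1)$ is that of $\vp'(1)$, which alternates between consecutive eigenvalues. So $k-2M\arctan(k/\ka)$ increases by an odd multiple of $\pi$, up to $O(1/k)$. Together with Lemma \ref{l:low} this proves the last claim.
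\end{proof}

\section{Relations between squares of eigenfunctions}\label{s:est}

\subsection*{Standing assumptions}
We keep the assumptions of Section \ref{s:wells}. Let $\gamma_{jn}$ be finite real sequences, and let $c_{j\nu}$ and $c_0$ be real numbers. Put
\[
S_j=\sum_n\gamma_{jn}\bigl(2\vp_j(x,k_{jn})^2-1\bigr)+\sum_\nu c_{j\nu}\,g_{j\nu}^21_{I_\nu},\qquad R=S_1-S_2-c_0 .
\]
We write $a_{jn}=\gamma_{jn}/k_{jn}$, $w_{jn}=\min(k_{jn},\ka)$ and $|c|=\sum|c_{j\nu}|$. We assume
\begin{equation}\label{norm}
\|a\|+\ka^4\|R\|+\ka^{-2}|c|\le1 .
\end{equation}
All bounds below are uniform in these data. On $I_\nu$ let
\[
S_j^\flat=\sum_n\gamma_{jn}\bigl(2\vp_j^\flat(x,k_{jn})^2-1\bigr),\qquad D_j=S_j-S_j^\flat .
\]

For $t=0,1,2$ we use the sum spaces
\[
\cY^t=H^t+\ka^{-t}L^2,\qquad \cX^t=H^{t-1}+\ka^{-t}H^{-1}.
\]
Thus $f$ is bounded in $\cY^t$ if $f=f_1+\ka^{-t}f_2$ with $f_1$ bounded in $H^t$ and $f_2$ bounded in $L^2$. Splitting at frequency $\ka$ shows, for $t\le1$, that both integration and multiplication by $1/\ka$ are bounded from $\cY^t$ to $\cY^{t+1}$. We also put $|f|_s=\|(1-\pl_z^2)^{s/2}f\|_{L^2(dx)}$. \emph{Locally} means after multiplication by a fixed cutoff supported in the interior of the interval.

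\begin{prop}\label{p:est}
For large $\ka$ the following hold.

\textup{1.} $\|wa\|\lesssim1$ and $|c|\lesssim\ka$.

\textup{2.} Locally on $I_\nu$, $S_j^\flat$ is bounded in $\cX^2$ and $|D_j|_{-1}\lesssim1/\ka$. If $M=0$, then $S_j$ is bounded in $\cX^2$ locally on $(\delta,1-\delta)$.

\textup{3.} Put $d_{jn}=2\gamma_{jn}\|\vp_j(\cdot,k_{jn})\|^2$. The functional $\Phi(e_1,e_2)=\sum d_1e_1-\sum d_2e_2$ has polynomially bounded norm on $Y$.
\end{prop}

The proof occupies the rest of this section. We use Ingham's inequalities \cite{Ing}. If real numbers $\xi_n$ have gaps at least $g>0$, then $\|\sum\alpha_ne^{\ii\xi_ny}\|_{L^2(I)}\lesssim\|\alpha\|$, and the reverse inequality holds if $|I|>2\pi/g$. The constants depend only on $g$ and $|I|$. Writing $\rho_n$ as the integral of its derivative, we deduce
\begin{equation}\label{ingham}
\Bigl\|\sum\alpha_n\rho_n(y)e^{\ii\xi_ny}\Bigr\|_{L^2(I)}\lesssim\|\alpha\|\,\sup_n\|\rho_n\|_{C^1}.
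\end{equation}

\subsection{Reduction to trigonometric sums}
Put
\[
F_j(y)=\sum_na_{jn}\sin2k_{jn}y,\qquad h_j=\tfrac12F_j'=\sum_n\gamma_{jn}\cos2k_{jn}y .
\]
The operator $B=(2\ka-\pl)(2\ka+\pl)^{-1}$ multiplies $e^{2\ii ky}$ by $b$. Both $B+1$ and $B^{-1}+1$ are convolutions with $4\ka e^{-2\ka|y|}$ on a half line. Hence they act locally up to negligible errors. Their commutators with smooth functions are $O(1/\ka)$ on $\cY^t$.

Suppose that $t\in\{0,1\}$ and
\begin{equation}\label{level}
\|w^ta\|\lesssim1 .
\end{equation}
For $t=0$ this is part of \eqref{norm}. Then $F_j$ is bounded in $\cY^t$ on every unit interval. Write $\hat S_j$ for $S_j$ on the outer intervals and for $S_j^\flat$ on $I_\nu$. We claim that, modulo bounded elements of $\cY^{t+1}$,
\begin{equation}\label{rep}
\begin{split}
\hat S_j(y)&\equiv-(-1)^{\ell_j}\bigl(B^\sigma h_j+P_jB^\sigma F_j\bigr)(y),\\
\hat S_j(1-y)&\equiv-\bigl(B^{2M-\sigma}h_j+Q_jB^{2M-\sigma}F_j\bigr)(y).
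\end{split}
\end{equation}

The terms $c_{j\nu}g_{j\nu}^2$ are negligible on the outer intervals, so we only have to sum the remainders in Lemma \ref{l:wkb}. The terms $\gamma s$ are summable in $C^2$. For $k>\ka$ we have $|\gamma|\eps\lesssim\ka^{-1-t}|w^ta|$. So the terms with $r$ add up to $O(\ka^{-1-t})$ in $L^2$ by \eqref{ingham}, and those with $\tilde s$ do so absolutely.

For $k\le\ka$ we have $\eps\lesssim k^{-2}$, and we differentiate $t+1$ times. If all derivatives fall on the exponential we use \eqref{ingham}. The other terms are bounded by $\sum k^{t-1}|a|\lesssim1$. This proves \eqref{rep}.

In particular $\hat S_j$ is bounded in $\cX^t$. Testing on the first outer interval shows that $c_0$ is bounded.

\subsection{Comparison at the wells}

\begin{lemma}\label{l:comp}
Let $t\in\{0,1,2\}$, and let $S_2^\flat$ be locally bounded in $\cX^t$ on $I_\nu$. Then, locally on $I_\nu$,
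\[
|D_j|_{-1}\lesssim\ka^{1-t},\qquad \|D_2-D_1\|\lesssim\ka^{-1-t}.
\]
Moreover $|c|\lesssim\ka$.
\end{lemma}

\begin{proof}
By \eqref{left} and \eqref{ingham}, the sum $\sum\gamma\,(\vp^\flat)^2/(k^2-\mu)$ is bounded in $H^1$. The second identity in \eqref{miura} therefore gives
\begin{equation}\label{apriori}
D_j-c_{j\nu}g_{j\nu}^2=O(\ka)\quad\text{in }H^{-1}.
\end{equation}
In particular $D_j$ is polynomially bounded in $H^{-1}$.

Since $\pl-2\beta_j$ annihilates $g_{j\nu}^2$, the first identity in \eqref{miura} gives $(\pl-2\beta_j)S_j=-(\pl+2\beta_j)S_j^\flat$. This can be written as $(\pl-2\beta_j)D_j=-2\pl S_j^\flat$, and also as $(\pl+2\beta_j)D_j=2\pl S_j$. Hence
\begin{align}
(\pl_z+2\tanh z-2\eta/\ka)\,D_2&=-2\pl_zS_2^\flat,\label{D}\\
(\pl_z-2\tanh z)(D_2-D_1)&=-2(\eta/\ka)D_2-2\pl_zR .\label{Z}
\end{align}
Averaging $f\mapsto\sech^2z\int_{z_0}^zf\cosh^2$ over $z_0$ with a smooth compactly supported weight gives a right inverse of $\pl_z+2\tanh z$. It gains one derivative in the norms $|\cdot|_s$, and its kernel decays exponentially off the diagonal. Its adjoint is, up to sign, a left inverse of $\pl_z-2\tanh z$ with the same properties.

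The hypothesis gives $|\pl_zS_2^\flat|_{-2}\lesssim\ka^{1-t}$ locally. The term $\eta/\ka=O(\ka^{-2})$ is a small perturbation. So \eqref{D} yields, on any compact interval in the interior of $I_\nu$,
\[
D_2=D^0+\alpha g_{2\nu}^2,\qquad |D^0|_{-1}\lesssim\ka^{1-t}.
\]
To bound $\alpha$, test \eqref{Z} against $\chi_1\sech^2z$, where $\chi_1$ is a cutoff equal to $1$ near $x_\nu$. The left hand side contributes a negligible amount. With $f=\chi_1\ka^2\eta\sech^2z$, we get from \eqref{norm} that $\langle f,D_2\rangle=O(\ka^{-3/2})$.

By Lemma \ref{l:well}, $|f|_1\lesssim\ka^{-1/2}$ and $\langle f,g_{2\nu}^2\rangle$ has a nonzero limit. Thus $|\alpha|\lesssim\ka^{1/2-t}$. Since $\|g_{2\nu}^2\|\lesssim\ka^{1/2}$, the bound for $D_2$ follows.

The right hand side of \eqref{Z} is now locally $O(\ka^{-1-t})$ in $|\cdot|_{-1}$. The left inverse gives the bound for $D_2-D_1$, hence the one for $D_1$. Finally, the case $t=0$ and \eqref{apriori}, tested against $\chi_1$, give $|c_{j\nu}|\lesssim\ka$.
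\end{proof}

\subsection{Interior regularity}
Assume \eqref{level}. On $I_\nu$ we have $S_1^\flat-S_2^\flat=c_0+R+D_2-D_1$. By Lemma \ref{l:comp}, $\hat S_1-\hat S_2$ is therefore bounded in $\cY^{t+1}$, on the outer intervals and locally on each $I_\nu$. Insert \eqref{rep} and remove the powers of $B$, using the properties listed above. Modulo $\cY^{t+1}$, locally on $(\delta,1-\delta)$, we obtain
\begin{align}
(-1)^{\ell_1}(h_1+P_1F_1)&\equiv(-1)^{\ell_2}(h_2+P_2F_2),\label{relL}\\
h_1+Q_1F_1&\equiv h_2+Q_2F_2 .\label{relR}
\end{align}
The second relation also holds on $[0,3\delta]$, where no power of $B$ occurs.

In the odd case these relations bound $h_1+h_2$ and $h_1-h_2$ in $\cY^t$. In the even case they bound $h_1-h_2$ in $\cY^t$, so that $F_1\equiv F_2$. Subtracting them then gives
\[
0\equiv(P_1-P_2-Q_1+Q_2)F_1=(L_2-L_1)\Bigl(\frac1y+\frac y{1-y}\Bigr)F_1 .
\]
In both cases we conclude:
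\begin{equation}\label{interior}
\text{\eqref{level} implies that $F_j$ is bounded in $\cY^{t+1}$ locally on $(\delta,1-\delta)$.}
\end{equation}

\subsection{The singular end point}
Put $f_j=F_j/y$, so that $2h_j=(1+\vt)f_j$. By \eqref{relR} with $t=0$, the difference $h_2-h_1$ is bounded in $L^2(0,3\delta)$. On this interval $S_j=-T_jh_j$ by \eqref{T}. Hence
\begin{equation}\label{mellin}
\mathcal M(\vt)f_1=T_2(h_2-h_1)-c_0-R,\qquad \mathcal M(\vt)=\tfrac12(1+\vt)(T_1-T_2).
\end{equation}
We have
\[
\mathcal M(s)=\frac{1+s}2\,T_1(s)\Bigl(1-\prod_{\ell_1<m\le\ell_2}\frac{2m-s}{2m+s}\Bigr).
\]
On the line $\Re s=-1/2$ every factor of the product has modulus greater than $1$. So $\mathcal M$ has neither zeros nor poles there. It grows linearly in the odd case. In the even case it tends to $(-1)^{\ell_1}(L_2-L_1)$.

Let $\chi_1\in C_0^\infty[0,3\delta)$ equal $1$ on $[0,2\delta]$. The operator $\mathcal M(\vt)$ is a linear combination of $1$, $\vt$ and the $(2m+\vt)^{-1}$, and
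\[
[(2m+\vt)^{-1},\chi_1]f_1=-(2m+\vt)^{-1}\Bigl((\vt\chi_1)\,y^{-2m}\int_0^yt^{2m-2}F_1\,dt\Bigr).
\]
As $F_1$ is bounded in $L^2$, it follows that $\mathcal M(\vt)(\chi_1f_1)$ is bounded in $L^2(0,\infty)$. By the Plancherel theorem for the Mellin transform, $f_1$ is bounded in $L^2(0,2\delta)$. So is $f_2$, by Hardy's inequality. In the odd case $\vt f_1$ is bounded as well, and hence so are $h_1$ and $h_2$.

In the even case we read \eqref{mellin} on $(0,2\delta)$ modulo
\[
\mathcal B=\{f: f,\vt f\in L^2\}+\ka^{-1}L^2 .
\]
This space contains $\cY^1$, and $(2m+\vt)^{-1}$ maps $L^2$ into it. Thus $\mathcal M$ and $T_2$ may be replaced by their values at infinity. By \eqref{relR}, $h_2-h_1$ may be replaced by $y(Q_1-Q_2)f_1$. We find that
\[
(L_2-L_1)\Bigl(1+\frac{y^2}{1-y}\Bigr)f_1
\]
is bounded in $\mathcal B$. If $f,\vt f\in L^2$, then the odd extension of $yf$ lies in $H^1$. Also $F_2-F_1$ is bounded in $H^1$. So in both cases $F_j$ is bounded in $\cY^1(-2\delta,2\delta)$.

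\subsection{Proof of Proposition \ref{p:est}}
1. The last statement and \eqref{interior} for $t=0$ bound $F_j$ in $\cY^1(-3/4,3/4)$. Hence $\pl(1+\pl/2\ka)^{-1}F_j$ is bounded in $L^2(-2/3,2/3)$. This operator multiplies $e^{\pm2\ii ky}$ by a number of size $\min(k,\ka)$.

By Lemma \ref{l:wkb} the exponents $\pm2k_{jn}$ have gaps at least $7\pi/4$, apart from a bounded number of bounded ones. Their coefficients are controlled by \eqref{norm}. Ingham's inequality gives $\|wa\|\lesssim1$. The bound on $|c|$ is in Lemma \ref{l:comp}.

2. Now \eqref{level} holds for $t=1$. By \eqref{interior}, $F_j$ is locally bounded in $\cY^2$. By \eqref{rep}, $\hat S_j$ is locally bounded in $\cX^2$. Apply Lemma \ref{l:comp} with $t=2$.

3. Index the coefficients by $\omega\in\Omega_j$. By Lemma \ref{l:large} and the boundedness of $\vp$,
\[
k=\omega+O(\ka^C/\omega),\qquad d=\gamma\,(1+O(\ka^C/\omega)).
\]
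So by \eqref{ingham}, $\hat h_j=\sum d_j(\omega)\cos2\omega y$ differs from $h_j$ by a polynomially bounded function in $L^2$. These cosines are orthogonal on $(0,1/2)$. In the odd case $h_j$ is bounded in $L^2(0,1/2)$, and we are done.

In the even case $h_1-h_2$ and $F_2/y$ are bounded in $L^2(0,1/2)$. Hence $d_1-d_2$ is polynomially bounded in $\ell^2$. By Hardy's inequality so is $\hat F/\sin\pi y$ in $L^2(0,1/2)$, where $\hat F=\sum\omega^{-1}d_2(\omega)\sin2\omega y$.

The coefficients of $\hat F/\sin\pi y$ in the orthogonal system $\cos(2\omega+\pi)y$ are $2A(\omega)$, where $A(\omega)=\sum_{\omega'>\omega}d_2(\omega')/\omega'$. Extend $d_2$ and $e=e_2-e_1$ by zero outside $\Omega_2$. Summation by parts gives
\[
\Phi(e_1,e_2)=\sum(d_1-d_2)e_1-\sum A(\omega)\bigl((\omega+\pi)e(\omega+\pi)-\omega e(\omega)\bigr),
\]
which proves the claim. \qed

\section{Variation of the potential}\label{s:var}

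For $p\in L^2_0$ put
\[
\Lambda(p)=\bigl(\lambda_j(\omega;q_\ka+p)-\lambda_j(\omega;q_\ka)\bigr)_{\omega\in\Omega_j,\ j=1,2}.
\]

\begin{lemma}\label{l:analytic}
For some $C$, the $Y$-valued map $\Lambda$ and the functions $\mu_{j\nu}$ are analytic on the ball $\|p\|<\ka^{-C}$. Their first and second derivatives are polynomially bounded there.
\end{lemma}

\begin{proof}
By Cauchy's estimates it suffices to have polynomially bounded holomorphic extensions to such a ball. Corollary \ref{c:tail} provides them for all but polynomially many coordinates.

The remaining eigenvalues, and the $\mu_{j\nu}$, are simple and uniformly isolated by the results of Section \ref{s:wells}. On small circles around them the resolvent is polynomially bounded from $L^2$ to $H^1\subset L^\infty$. So analytic perturbation theory applies on a ball of the stated size.
\end{proof}

The gradient of an eigenvalue is the square of the normalized eigenfunction. In the notation of Section \ref{s:est}, with $c_0$ the mean of $S_1-S_2$, this gives for $\zeta\in L_0^2$
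\begin{equation}\label{adjoint}
\Phi(d\Lambda\,\zeta)+\sum_\nu\bigl(c_{1\nu}\,d\mu_{1\nu}\,\zeta-c_{2\nu}\,d\mu_{2\nu}\,\zeta\bigr)=\langle R,\zeta\rangle .
\end{equation}
Here and below, differentials are taken at $p=0$. The functionals $\Phi$ given by finite sequences are dense in $Y^*$, since they separate points.

\subsection{Proof of Theorem \ref{t:local}}
Take $q_0=0$ and $M=0$, so that $\ka$ is merely a parameter in the estimates. Fix it large. By Proposition \ref{p:est},
\[
\|wa\|\lesssim\|a\|+\ka^4\|R\| .
\]
Since $w=\ka$ for all but finitely many indices, $\|a\|$ is bounded by a multiple of $\|R\|$ plus finitely many of its coordinates. By part 3 of the proposition the same is true of $\|\Phi\|_{Y^*}$.

In view of \eqref{adjoint}, the adjoint of $d\Lambda$ has closed range. Hence so has $d\Lambda$. It is injective by Proposition \ref{p:inj}, and so it is bounded below. By Lemma \ref{l:analytic},
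\[
\|p-\tilde p\|\lesssim\|\Lambda(p)-\Lambda(\tilde p)\|_Y\qquad\text{for small }p,\tilde p\in L^2_0 .
\]
By Lemma \ref{l:large} the spectrum determines the mean of the potential. Subtracting the mean completes the proof. \qed

\subsection{The position of the wells}
From now on we fix $q_0$ as in Section \ref{s:wells}, with $U_1=0$ on $[1/4,1]$. Let $\vp^0_{jn}$ be the eigenfunctions of $H_j(q_0)$, normalized near $0$ as before. Let $\mathcal N$ be the space of pairs $\gamma=(\gamma_1,\gamma_2)\in\ell^2\oplus\ell^2$ for which the two functions
\[
S_j^0=\sum_n\gamma_{jn}\bigl(2(\vp_{jn}^0)^2-1\bigr),\qquad j=1,2,
\]
differ by a constant. The series converge in $L^2$ by \eqref{T}, \eqref{left} and \eqref{ingham}.

\begin{lemma}\label{l:N}
The space $\mathcal N$ is finite dimensional. For $\gamma\in\mathcal N$ the function $S_1^0$ is continuous on $(0,1)$. It is constant on $(1/3,1)$ only if $\gamma=0$.
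\end{lemma}

\begin{proof}
Apply Proposition \ref{p:est} with $M=0$ to truncations of $\gamma$. Remove the truncation, so that $R\to0$, and then let $\ka\to\infty$. This gives $\|\gamma\|\lesssim\|\gamma/k\|$ on $\mathcal N$, so the unit ball of $\mathcal N$ is compact. Since $\delta$ is arbitrary, it also gives $S_1^0\in H^1_{\mathrm{loc}}(0,1)$.

On $(1/3,1)$ we have $\vp^0_{1n}=C_n\sin k_n(1-x)$ with $0\ne C_n^2=1+O(k_n^{-2})$. If $S_1^0$ is constant there, then $\sum\gamma_{1n}C_n^2\cos2k_ny$ is constant for $|y|<2/3$. Ingham's lower bound survives the addition of finitely many exponents \cite{Har}, so $\gamma_1=0$.

Then $S_2^0$ is constant, and we use the biorthogonality relation of \cite{PT}. Drop the indices $2$ and $0$, and let $\tilde\vp_m$ be a second solution at the $m$-th eigenvalue. The function $(\vp_m\tilde\vp_m)'$ is bounded and has mean zero. Denoting Wronskians by brackets, we have for $n\ne m$
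\[
2\int_0^1\vp_n^2\,(\vp_m\tilde\vp_m)'=\frac{[\vp_n,\vp_m]\,[\vp_n,\tilde\vp_m]}{k_n^2-k_m^2}\bigg|_0^1=0 .
\]
For $n=m$ the left hand side equals $[\vp_m,\tilde\vp_m]\,\|\vp_m\|^2\ne0$. Hence $\gamma_2=0$.
\end{proof}

A finite nonempty set of pairs $(x,x')$ of distinct points in $(1/3,1)$ is called \emph{separating} if the equations $S_1^0(x)=S_1^0(x')$ force $\gamma\in\mathcal N$ to vanish. By Lemma \ref{l:N} such sets exist, and they remain separating under small displacements.

We may therefore choose separating sets $\cP_m',\cP_m''$, $1\le m\le N$, all of whose points are distinct. These points are our $x_1,\dots,x_M$. Put $\cP_m=\cP_m'\cup\cP_m''$. For a pair $\alpha=(x_\nu,x_{\nu'})$ let
\[
\Sigma_\alpha(p)=\mu_{1\nu}(p)+\mu_{1\nu'}(p),\qquad \Delta_\alpha(p)=\mu_{1\nu}(p)-\mu_{1\nu'}(p).
\]
Note that $\Delta_\alpha(0)=0$. We collect the other data in
\[
G(p)=\bigl(\Lambda(p),\,(\mu_{2\nu}(p))_\nu,\,(\Sigma_\alpha(p))_\alpha\bigr).
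\]

\begin{prop}\label{p:onto}
Let $\cP$ be one of the chosen separating sets. For large $\ka$, the map $\bigl(dG,(d\Delta_\alpha)_{\alpha\notin\cP}\bigr)$ on $L^2_0$ has a polynomially bounded right inverse.
\end{prop}

\begin{proof}
The adjoint is given by \eqref{adjoint}, under the constraint
\begin{equation}\label{constraint}
c_{1\nu}=c_{1\nu'}\qquad\text{for }(x_\nu,x_{\nu'})\in\cP .
\end{equation}
By Proposition \ref{p:est} it suffices to show that \eqref{constraint} and equality in \eqref{norm} keep $\ka^4\|R\|$ away from zero. Suppose that instead $\ka^4\|R\|\to0$ along a sequence $\ka\to\infty$.

Since $|c|\lesssim\ka$, we have $\|a\|\to1$. Since $\|wa\|\lesssim1$, a subsequence of $a$ converges in $\ell^2$, and the corresponding limit $\gamma$ is a nonzero element of $\ell^2\oplus\ell^2$.

The individual terms of $S_j$ on the outer intervals, and of $S_j^\flat$ on $I_\nu$, converge by the proof of Lemma \ref{l:low}. By \eqref{T} and \eqref{rep} the tails are uniformly small in $H^{-1}_{\mathrm{loc}}$. Also $D_j\to0$. Hence $S_j\to S_j^0$ in distributions on $(0,1)$, and $\gamma\in\mathcal N$.

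Let $\chi_0\in C_0^\infty(-2\delta,2\delta)$ equal $1$ near $0$, and put
\[
\zeta_\nu=\chi_0(x-x_\nu)\,\pl_\ka\bigl(\ka^2\sech^2\ka(x-x_\nu)\bigr).
\]
Up to the cutoff this is $\ka$ times a fixed Schwartz function of $z$ with integral $2$. By Proposition \ref{p:est}, $S_1$ is locally the sum of a function bounded in $H^1$ and terms whose pairing with $\zeta_\nu$ is $O(\ka^{-1/2})$. The first summand converges uniformly to $S_1^0$. Therefore
\begin{equation}\label{value}
\langle S_1,\zeta_\nu\rangle\longrightarrow2S_1^0(x_\nu).
\end{equation}

We compute this pairing in a second way. For $j=1$ we have $W^\flat=0$, so on $I_\nu$
\[
\vp=\Im(C_\nu e),\qquad e=e^{\ii kx}\,\frac{\ka\tanh z-\ii k}{\sqrt{k^2+\ka^2}} .
\]
By \eqref{C}, $|C_\nu|^2=1+O(k^{-2})$. Between the wells the potential is negligible. There $\vp^2+(\vp')^2/k^2$ is constant up to a negligible error, and to the same accuracy it equals $|C_\nu|^2$ at both ends of $I_\nu$. Thus
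\[
|C_\nu|^2-|C_{\nu'}|^2=O\bigl(\min(e^{-c\ka},k^{-2})\bigr).
\]
Next, differentiating the equation for $e$ with respect to $\ka$ gives
\[
\int_\R e^2\,\pl_\ka(\ka^2\sech^2z)\,dx=0 ,
\]
because at each end of $\R$ both $e$ and $\pl_\ka e$ are asymptotically multiples of $e^{\ii kx}$. Two integrations by parts in the term removed by the cutoff yield $\int e^2\zeta_\nu=O(e^{-c\ka}k^{-2})$.

Now $2\vp^2=|C_\nu e|^2-\Re(C_\nu^2e^2)$, and the integrals of $\zeta_\nu$ against $1$, $|e|^2$ and $g_{1\nu}^2$ do not depend on $\nu$. Consequently
\[
\langle2\vp^2-1,\zeta_\nu-\zeta_{\nu'}\rangle=O(e^{-c\ka/8}k^{-7/4}).
\]
Since $\sum|\gamma_{1n}|k_{1n}^{-7/4}\lesssim\|a\|$, the constraint \eqref{constraint} makes $\langle S_1,\zeta_\nu-\zeta_{\nu'}\rangle$ negligible for each pair in $\cP$. By \eqref{value}, $S_1^0(x_\nu)=S_1^0(x_{\nu'})$ for these pairs. As $\cP$ is separating, $\gamma=0$, a contradiction.
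\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
We first construct polynomially bounded $\xi_m^0\in L^2_0$ with
\begin{equation}\label{kernel}
dG\,\xi^0_m=0,\qquad d\Delta_\alpha\,\xi^0_m=0\ \ (\alpha\notin\cP_m),\qquad |d\Delta_\alpha\,\xi^0_m|\ge2\ \ (\alpha\in\cP_m).
\end{equation}
Proposition \ref{p:onto} for $\cP_m''$ gives $\xi'$ satisfying the first two conditions, with $d\Delta_\alpha\xi'=1$ on $\cP_m'$. In the same way we get $\xi''$ with $d\Delta_\alpha\xi''=1$ on $\cP_m''$. For each $\alpha\in\cP_m$ and small $\theta$, the set of $\tau\in[1,2]$ with $|d\Delta_\alpha(\xi'+\tau\xi'')|<\theta$ has measure $O(\theta)$. So a fixed multiple of $\xi'+\tau\xi''$ works for a suitable $\tau$.

Choose smooth functions $p_\nu\in L^2_0$ which equal $1$ on $I_\nu$ and $0$ on the other $I_{\nu'}$, and let $E$ be their span. The matrix $(d\mu_{1\nu}\,p_{\nu'})$ is the identity up to a negligible error.

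For $X=(p,\xi_1,\dots,\xi_N)\in E\times(L^2_0)^N$ let $\Psi(X)$ consist of the following quantities, for $1\le m\le N$:
\begin{align*}
&G(p+\xi_m)-G(p),\\
&\Delta_\alpha(p+\xi_m)-\Delta_\alpha(p),\qquad\alpha\notin\cP_m,\\
&\Delta_\alpha(p+\xi_m)+\Delta_\alpha(p),\qquad\alpha\in\cP_m .
\end{align*}
Then $\Psi(0)=0$, and $d\Psi$ has a polynomially bounded right inverse. Indeed, we solve the first two lines for $\xi_m$ by Proposition \ref{p:onto}. We then solve the third lines for $p\in E$, which is possible because the sets $\cP_m$ are disjoint.

Choose a polynomially bounded $p^0\in E$ with $d\Delta_\alpha\,p^0=-\frac12d\Delta_\alpha\,\xi^0_m$ for $\alpha\in\cP_m$. We take the numbers $d\Sigma_\alpha\,p^0$ so far apart that any two of the $d\mu_{1\nu}\,p^0$ differ by at least $1$. By \eqref{kernel}, $X^0=(p^0,\xi^0_1,\dots,\xi^0_N)$ lies in the kernel of $d\Psi$.

Let $s=\ka^{-A}$ with $A$ large. By Lemma \ref{l:analytic} and the contraction principle, the equation $\Psi(X)=v$ has for $\|v\|\le s^2$ a solution
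\[
X(v)=sX^0+O(\ka^Cs^2),
\]
which depends continuously on $v$. Here $C$ is independent of $A$.

At each of the points $p$ and $p+\xi_m$ so obtained, the $\mu_{1\nu}$ are at least $s/2$ apart. The $\mu_{2\nu}$ are uniformly apart by Lemma \ref{l:well}, since $U_2$ is strictly monotone on $(1/3,1)$. By Lemma \ref{l:low} we can therefore label the $M$ lowest true eigenvalues as $\hat\mu_{j\nu}$, continuously in $v$, such that $\hat\mu_{j\nu}-\mu_{j\nu}$ is negligible.

Define $\hat\Psi$ like $\Psi$, with $\hat\mu$ in place of $\mu$. The map
\[
v\longmapsto\Psi(X(v))-\hat\Psi(X(v))
\]
is continuous and negligible. It takes values in the finite dimensional space on which all $Y$-components vanish. By Brouwer's theorem it has a fixed point in the ball of radius $s^2$ of this space. At this point $\hat\Psi(X(v))=0$.

Put $q=q_\ka+p$, which is smooth, and $q^{(m)}=q+\xi_m$. The equation $\hat\Psi=0$ says that $q$ and $q^{(m)}$ have the same eigenvalues beyond the $M$-th for both operators. It also says that they have the same $\hat\mu_{2\nu}$, and the same $\hat\mu_{1\nu}$ up to exchanging the two members of each pair in $\cP_m$. So they are doubly isospectral.

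Finally, $\Delta_\alpha(p+\xi_m)$ and $\Delta_\alpha(p)$ have opposite signs exactly when $\alpha\in\cP_m$. Hence $q,q^{(1)},\dots,q^{(N)}$ are distinct. \qed

\begin{remark}
The argument does not cover three or more angular momenta. In that case the linearized problem should be overdetermined by infinitely many conditions, whereas finitely many wells remove only finitely many obstructions. We do not know whether some finite set of angular momenta determines every potential.
\end{remark}

\begin{thebibliography}{GGHN}

\bibitem[Cal]{Cal} F. Calogero, \emph{Variable phase approach to potential scattering}, Academic Press, New York, 1967.

\bibitem[Car]{Car} R. Carlson, \emph{A Borg--Levinson theorem for Bessel operators}, Pacific J. Math. \textbf{177} (1997), 1--26.

\bibitem[CS]{CS} R. Carlson and C. Shubin, \emph{Spectral rigidity for radial Schr\"odinger operators}, J. Differential Equations \textbf{113} (1994), 338--354.

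\bibitem[Dei]{Dei} P. Deift, \emph{Applications of a commutation formula}, Duke Math. J. \textbf{45} (1978), 267--310.

\bibitem[GGHN]{GGHN} D. Gobin, B. Gr\'ebert, B. Helffer and F. Nicoleau, \emph{On uniqueness of radial potentials for given Dirichlet spectra with distinct angular momenta}, preprint.

\bibitem[GR]{GR} J.-C. Guillot and J. V. Ralston, \emph{Inverse spectral theory for a singular Sturm--Liouville operator on $[0,1]$}, J. Differential Equations \textbf{76} (1988), 353--373.

\bibitem[Har]{Har} A. Haraux, \emph{S\'eries lacunaires et contr\^ole semi-interne des vibrations d'une plaque rectangulaire}, J. Math. Pures Appl. \textbf{68} (1989), 457--465.

\bibitem[Ing]{Ing} A. E. Ingham, \emph{Some trigonometrical inequalities with applications to the theory of series}, Math. Z. \textbf{41} (1936), 367--379.

\bibitem[KST]{KST} A. Kostenko, A. Sakhnovich and G. Teschl, \emph{Inverse eigenvalue problems for perturbed spherical Schr\"odinger operators}, Inverse Problems \textbf{26} (2010), 105013.

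\bibitem[Les]{Les} M. Lesch, \emph{Determinants of regular singular Sturm--Liouville operators}, Math. Nachr. \textbf{194} (1998), 139--170.

\bibitem[LV]{LV} M. Lesch and B. Vertman, \emph{Regular singular Sturm--Liouville operators and their zeta-determinants}, J. Funct. Anal. \textbf{261} (2011), 408--450.

\bibitem[PT]{PT} J. P\"oschel and E. Trubowitz, \emph{Inverse spectral theory}, Academic Press, Boston, 1987.

\bibitem[RS]{RS} W. Rundell and P. E. Sacks, \emph{Reconstruction of a radially symmetric potential from two spectral sequences}, J. Math. Anal. Appl. \textbf{264} (2001), 354--381.

\end{thebibliography}

\end{document}
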